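\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Puz}{\mathcal{P}}
\newcommand{\bu}{{\bullet}}
\newcommand{\itc}[1]{\textbf{\textit{#1}}}
\tikzset{bl/.style={line width=.5mm,blue},rd/.style={line width=.5mm,red}}
\newcommand{\tile}[6]{\begin{tikzpicture}[scale=.8,baseline=0]
  \draw[gray](0,0) rectangle (1,1); #5
  \node[above] at (.5,1){\footnotesize$#1$};
  \node[left] at (0,.5){\footnotesize$#2$};
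  \node[right] at (1,.5){\footnotesize$#3$};
  \node[below] at (.5,0){\footnotesize$#4$};
  \node at (.5,-1.1){\footnotesize(#6)};
\end{tikzpicture}}
\newcommand{\LB}{\draw[bl](0,.5)--(.5,0);}
\newcommand{\TR}{\draw[bl](.5,1)--(1,.5);}
\newcommand{\VV}{\draw[bl](.5,0)--(.5,1);}
\newcommand{\HH}{\draw[bl](0,.5)--(1,.5);}

\title{Demazure operators and the vertex model for the product of a permuted-basement Demazure atom and a Schur polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller showed that a coloured vertex model expands the product of a permuted-basement Demazure atom and a Schur polynomial, using a restricted Yang--Baxter equation. We give a short proof of his rule, for every basement, that uses no Yang--Baxter equation for the tiles.

We erase the colours and record a Demazure operator wherever two blue lines meet. The rule then follows from two polynomial identities in which the basement does not appear. Both are proved by placing one tile at a time, and each placement is a single row operation in a determinant or the same operation on one factor of a product.
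\end{abstract}

\section{Introduction}
The \itc{Littlewood--Richardson coefficients} are the structure coefficients for multiplying \itc{Schur polynomials} $s_\la(x)$. Among the many objects that they count are the \itc{puzzles} of Knutson, Tao and Woodward \cite{KT03,KTW04}. Zinn-Justin \cite{Z09} described puzzles by two families of free-fermionic lines and derived the puzzle rule from a Yang--Baxter equation.

Schur polynomials also multiply positively with several bases of the full polynomial ring. Haglund, Luoto, Mason and van Willigenburg \cite{HLMW11} found tableau rules for Demazure atoms and Demazure characters, and Du, Jin and Lin \cite{DJL26} recently gave $t$-analogues. Both bases are instances of the \itc{permuted-basement Demazure atoms} $\A_\al^\si(x)$, which are the polynomials $E_\al^\si(x;q,t)$ of Ferreira \cite{F11} and Alexandersson \cite{A19} at $q=t=0$. For each permutation $\si$, Alexandersson and Sawhney \cite{AS19} proved that the coefficients in
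\begin{align*}
    \A_\al^\si(x)s_\la(x)=\sum_\be a_{\al\la}^\be(\si)\A_\be^\si(x)
\end{align*}
are non-negative. Miller \cite[Theorem 5.1]{M25} showed that they count coloured puzzles; see also his thesis \cite{M26}. This is the theorem we reprove, stated below as Theorem~\ref{thm.main}.

Miller follows Zinn-Justin's strategy. He adds a third orientation of tiles, one of negative weight, and moves them through the puzzle with his Column Lemma. That lemma is a Yang--Baxter equation valid only for certain boundaries, and its proof combines exhaustive checks on hexagons, an induction and a classification of the remaining columns.

We separate the colours from the geometry instead. Erase the colours of a tiling $P$ and write down the Demazure operator $\pi_i$ each time the $i$th and $(i+1)$st blue lines meet. Call the product $\pi_P$. Our Sweep Lemma~\ref{lem.sweep} says that
\begin{align*}
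    X^\mu s_\la(X)=\sum_P\pi_P\bigl(X^{\nu(P)}\bigr),
\end{align*}
summed over uncoloured puzzles with boundaries $\mu$, $\la$ and $\nu(P)$, and gives a similar formula for the atom model. Its proof is one table and two one-line identities. Restoring the colours amounts to choosing a representation of the $0$-Hecke algebra, and only that choice depends on $\si$. We use no result of \cite{M25} and no earlier Littlewood--Richardson rule.

Several of the ideas have precedents. Attaching an object to a partly filled puzzle goes back to Vakil \cite{V06} and Knutson \cite{K10}, who attach a variety. We attach a determinant, in the spirit of Zinn-Justin's fermions. Reading a tiling as a word in the $0$-Hecke algebra is familiar from Fomin and Kirillov \cite{FK94}. It is known that $X^\mu s_\la(X)$ is a positive sum of Demazure characters, with a crystal explanation due to Lakshmibai, Littelmann and Magyar \cite{LLM02} and Joseph \cite{J03}. The closest relative of our formula is the work of Kushwaha, Raghavan and Viswanath \cite{KRV22}, who use Kogan faces of the hive polytope to refine Littlewood--Richardson coefficients by a permutation. Our formula for the atom model is a version of the $K$-theoretic Chevalley formula of Fulton and Lascoux \cite{FL94} and Pittie and Ram \cite{PR99}.

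Section~\ref{sec.models} defines the tiles and the atom model. Section~\ref{sec.skyline} matches this model with skyline fillings; a reader content with the atom model as the definition may skip it. Section~\ref{sec.theorem} states the rule and redraws it on a square grid. We deduce the rule from the Sweep Lemma in Section~\ref{sec.proof} and prove that lemma in Section~\ref{sec.sweep}.

\section{Vertex models for atoms}\label{sec.models}
The models are those of \cite{M25}, which builds on \cite{BW22,BBBG21,Z09}, sheared so that the tiles are squares.

Fix $x=(x_1,\ldots,x_n)$ and a permutation $\si$ of $[n]=\{1,\ldots,n\}$. Weak compositions $\al,\be$ and partitions $\la,\mu,\nu$ all have $n$ parts, some possibly zero. The string $\al^*$ contains each \itc{colour} $i\in[n]$ once, with exactly $\al_i$ zeros somewhere before it, and adjacent colours appear in decreasing order. The string $\la^+$ has $n$ zeros, and the $b$th zero has exactly $\la_{n+1-b}$ symbols $+$ before it. When a longer string is needed, we pad $\al^*$ with zeros and $\la^+$ with $+$ symbols at the end.

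\begin{example}
If $\al=(2,0,2,1)$ and $\la=(3,1,1,0)$, then $\al^*=204031$ and $\la^+=0{+}00{+}{+}0$.
\end{example}

We use the following tiles, where $i,j,f,g$ are colours. In (4) and (11) we require $i\leq j$, and in (5) and (12) we require $\si(f)<\si(g)$.
\begin{center}
\tile{0}{0}{0}{0}{}{1}
\tile{0}{i}{0}{i}{\LB}{2}
\tile{i}{0}{i}{0}{\TR}{3}
\tile{i}{j}{i}{j}{\LB\TR}{4}
\tile{f}{g}{g}{f}{\VV\HH}{5}
\tile{i}{0}{0}{i}{\VV}{6}

\medskip
\tile{+}{0}{0}{+}{\draw[rd](.5,0)--(.5,1);}{7}
\tile{+}{i}{i}{+}{\HH\draw[rd](.5,0)--(.5,1);}{8}
\tile{+}{i^+}{0}{i}{\LB\draw[rd](0,.5)--(.5,.5)--(.5,1);}{9}
\tile{i}{0}{i^+}{+}{\TR\draw[rd](.5,0)--(.5,.5)--(1,.5);}{10}
\tile{i}{j^+}{i^+}{j}{\LB\TR\draw[rd](0,.5)--(1,.5);}{11}
\tile{f}{g^+}{g^+}{f}{\VV\HH\draw[rd](0,.58)--(1,.58);}{12}
\end{center}
An edge labelled $i$ or $i^+$ is \itc{blue}, and in the second case it is \itc{marked}. Tiles (4) and (11) are \itc{bumps}, tiles (5) and (12) are \itc{crossings}, and all four are \itc{contacts}. Tile (6) has weight $x_c$ in the $c$th column from the left. The other tiles have weight $1$. Adjacent tiles must agree on their common edge, and the weight $x^T$ of a tiling $T$ is the product of its tile weights.

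The \itc{atom model} is a rectangle with $n$ columns, filled with tiles (1)--(6). Its left side reads $\al^*$ upward, its bottom reads $\si^{-1}(1),\ldots,\si^{-1}(n)$ from the left, and its other two sides are $0$. Padding $\al^*$ only adds empty rows. As in \cite[Section 2]{M25}, we define $\A_\al^\si(x)$ to be the sum of the weights of all tilings.

An \itc{ascent} is a pair of consecutive blue edges on a grid line whose colours $(a,b)$, read upward or rightward, satisfy $a<b$. It is \itc{concordant} if $\si(a)<\si(b)$ and \itc{discordant} otherwise. The next lemma adapts the argument of \cite[Lemma 4.1]{M25}.

\begin{lemma}\label{lem.ascent}
Consider any tiling of a rectangle.
\begin{enumerate}
\item[(a)] If a vertical grid line has a discordant ascent with unmarked upper edge, then so does the left side. If it has a concordant ascent with unmarked lower edge, then so does the right side.
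\item[(b)] If tile (6) is absent and the top and bottom sides have no blue edges, then no horizontal grid line has an ascent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(a,b)$ be discordant. Then no tile has colour $a$ on its bottom and colour $b$ on its right.

Suppose that $(a,b)$ lies on the right edges of two stacked tiles, with $b$ unmarked. Line $a$ cannot turn upward, so it continues to the left. If the lower tile is (8), then so is the upper one, and the left edges carry $(a,b)$. Otherwise $a$ crosses a line $f$ with $\si(f)<\si(a)$, and the upper tile is (5) or (4). The left edges then carry $(a,b)$, or $(a,f)$ with $f\geq b$. In every case they form a discordant ascent with unmarked upper edge.

Suppose next that $(a,b)$ lies on the bottom edges of two adjacent tiles, neither of them (6). Line $b$ cannot turn left, so it crosses a line $g$ with $\si(b)<\si(g)$, and the left tile is a contact. The top edges carry $(a,b)$, or $(g,b)$ with $g\leq a$, again a discordant ascent.

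Thus discordant ascents travel to the left side in (a) and to the top in (b). Now rotate by a half-turn and reverse the order of the colours, letting each line keep its value of $\si$. This preserves the set of tiles and exchanges the two kinds of ascent, which gives the remaining claims.
\end{proof}

\section{Equivalence with skyline fillings}\label{sec.skyline}
Atoms are more commonly defined by skyline fillings \cite{Mas09,A19}. A \itc{filling} of shape $\al$ and basement $\si$ assigns a positive integer $F(i,j)$ to each \itc{cell} $(i,j)$ with $i\in[n]$ and $0\leq j\leq\al_i$, so that $F(i,0)=\si(i)$ and $F(i,j+1)\leq F(i,j)$. For $\ell<r$, a \itc{triple} is a sequence of three cells of the form
\begin{align*}
(\ell,j),\ (r,j+1),\ (\ell,j+1)\quad\text{if }\al_\ell\geq\al_r,
\qquad (r,j),\ (\ell,j),\ (r,j+1)\quad\text{if }\al_\ell<\al_r.
\end{align*}
It is a \itc{coinversion} if its middle entry lies weakly between the other two. A \itc{semi-skyline augmented filling (SSAF)} is a filling with no coinversion. Its weight $x^F$ is the product of $x_{F(i,j)}$ over the cells with $j\geq1$.

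Place the cell $(i,j)$ at the real number $j+1-i/(n+1)$, and say that column $S$ \itc{ends before} column $L$ if its highest cell is smaller. The two kinds of triple become one: they are the sequences $a<b<a+1$ in which $a$ and $a+1$ are cells of some $L$, and $b$ is a cell of some $S$ that ends before $L$. Moreover, we obtain $\al^*$ by moving along $(0,\infty)$ and writing $i$ at the highest cell of column $i$ and $0$ at each integer.

A filling is equivalent to a motion of $n$ particles in steps $c=n,n-1,\ldots,1$. Particle $i$ is created at $0$ at the start of step $\si(i)$. In each step $c\leq\si(i)$, it moves forward to the highest cell of column $i$ with entry at least $c$. Let $J_c(i)$ be the closed interval that it covers in this step.

\begin{lemma}\label{lem.intervals}
A filling is an SSAF if and only if the following holds for every $c$:
\begin{equation}\label{eq.pass}
\text{if $J_c(f)$ meets $J_c(g)$ and $\si(f)<\si(g)$, then $J_c(g)$ is a single point.}
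\end{equation}
\end{lemma}
\begin{proof}
Let $S$ end before $L$. In a triple $a<b<a+1$, the condition $F(a)\geq c\geq F(a+1)$ means $a\in J_c(L)$, and $F(b)=c$ means $a\in J_c(S)$. So these columns contain a coinversion exactly when some $J_c(S)\cap J_c(L)$ contains a cell of $L$.

Suppose that this happens and that \eqref{eq.pass} holds. Then $J_c(S)$ is not a point, so $\si(S)<\si(L)$ and $S$ overtakes the stationary particle $L$. By \eqref{eq.pass}, $L$ never overtakes $S$. This contradicts the fact that $S$ ends before $L$.

Conversely, suppose that there is no coinversion and that $J_c(S)$ meets $J_c(L)$. The endpoints of the intersection are not cells of $L$. They are not $0$ either, since only one particle is created in each step. Hence they are the endpoints of $J_c(S)$. So $J_c(S)$ lies inside $J_c(L)$, has integer length and avoids the cells of $L$, which makes it a point. Thus, whenever the two intervals meet, $L$ overtakes a stationary $S$. If $S$ were created after $L$, it would start behind $L$ and stay there, and this could never happen. Hence $\si(L)<\si(S)$.
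\end{proof}

The following theorem is proved in \cite[Sections 3 and 4]{M25} through a branching formula. We verify the same bijection directly.

\begin{theorem}\label{thm.skyline}
The polynomial $\A_\al^\si(x)$ is the sum of $x^F$ over all SSAFs of shape $\al$ and basement $\si$.
\end{theorem}
\begin{proof}
Given an SSAF, we build column $c$ of a tiling from the intervals $J_c(i)$. By \eqref{eq.pass}, the maximal intervals are disjoint, and every other one is a point $J_c(g)$ in a maximal interval $J_c(f)$ with $\si(f)<\si(g)$. The first maximal interval starts at $0$ and belongs to $\si^{-1}(c)$. Move along $(0,\infty)$ and stack tiles as follows.
\begin{itemize}
\item Inside a maximal interval $J_c(f)$, line $f$ runs vertically. Place tile (6) for each integer, and a crossing with $g$ for each point $J_c(g)$.
\item Suppose that the gap between consecutive maximal intervals $J_c(f)$ and $J_c(f')$ contains $d$ integers. If $d=0$, then $f>f'$ and we place a bump. If $d>0$, place tile (2) for $f$, then $d-1$ empty tiles, then tile (3) for $f'$.
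\item After the last maximal interval, place tile (2) and then empty tiles.
\end{itemize}
The right and left sides of the column encode the positions before and after step $c$, in the way that $\al^*$ encodes the final positions. So the columns fit together into a tiling of the atom model. Tile (6) occurs in column $c$ once for each non-basement entry $c$, so the weight is $x^F$.

Conversely, in a tiling of the atom model no vertical grid line has an ascent, by Lemma~\ref{lem.ascent}(a). Each therefore encodes a set of positions. Every column consists of vertical runs and gaps of the kinds listed above. Reading the list backwards gives a sequence of integers, endpoints and crossed points, and we must check that this sequence is in increasing order. Take two consecutive points of different colours with no integer between them. Their colours are adjacent on one side of the column, or are the two colours of a bump. Either way the larger colour comes first, as required. So the intervals satisfy \eqref{eq.pass}, and the tiling comes from a unique SSAF.
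\end{proof}

\begin{remark}
The filling $F(i,j)=\si(i)$ is an SSAF, and every other filling has a smaller sum of entries. So for fixed $\si$ the atoms are unitriangular in the monomials. They form a basis, and the coefficients $a_{\al\la}^\be(\si)$ are well defined.
\end{remark}

\section{Vertex models for $a_{\al\la}^\be(\si)$}\label{sec.theorem}
Miller's \itc{diamonds} are unit rhombi with NW, NE, SW and SE edges. Cut along its horizontal diagonal, a diamond consists of an upper and a lower half from the same row of the table below. Here $i,j,f,g,h$ are colours with $\si(f)<\si(g)$ and $\si(f)<\si(h)$, and $fg$ and $fh$ are single labels. This gives the $1+4+9$ diamonds of \cite[Section 5]{M25}.
\begin{center}
\begin{tabular}{c|l|l}
diagonal & upper half (NW, NE) & lower half (SW, SE)\\\hline
$0$ & $(0,0)$ & $(0,0)$\\
$+$ & $(0,+)$, \ $(i,i^+)$ & $(+,0)$, \ $(j^+,j)$\\
$f$ & $(f,0)$, \ $(f^+,+)$, \ $(g,fg)$ & $(0,f)$, \ $(+,f^+)$, \ $(fh,h)$
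\end{tabular}
\end{center}
Adjacent diamonds must agree on their common edge. In addition, for $i<j$, a diamond with upper half $(i,0)$ or $(i^+,+)$ may not have a NE neighbour with lower half $(0,j)$ or $(+,j^+)$.

\begin{theorem}[Miller]\label{thm.main}
Let $k=\max(\be)$ and $N=n+k$. Then $a_{\al\la}^\be(\si)$ is the number of tilings by diamonds of a rhombus of side $N$ with the following boundary:
\begin{center}
\begin{tabular}{ll}
NW: $\al^*$, from the left corner; & NE: $+^k0^n$, from the right corner;\\
SW: $\la^+$, from the bottom corner; & SE: $\be^*$, from the bottom corner.
\end{tabular}
\end{center}
If $\al^*$ or $\la^+$ is too long to fit, this number is $0$.
\end{theorem}

The proof is in Section~\ref{sec.proof}, and works for any $k\geq\max(\be)$. First we move to the square grid. For $k\geq\max(\al),\la_1$ and $N=n+k$, the \itc{puzzle model} is the rectangle $[0,N]\times[0,2N]$, filled with any tiles except (6). Its left side reads $0^N\al^*$ upward. Its top reads $+^k0^n$ and its bottom reads $\la^+$, both from right to left. Let $Z(\omega)$ be the number of tilings whose right side reads upward as an unmarked string $\omega$.

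In this model, a tile with a blue bottom has a blue left edge, and a tile with a blue top has a blue right edge. So if crossings are redrawn as bumps, then
\begin{equation}\label{eq.drop}
\text{moving right, a blue line descends by zero or one row in each column.}
\end{equation}
In particular no blue line can reach the bottom, whatever labels we allow there.

\begin{lemma}\label{lem.rectangle}
If $k\geq\max(\al),\max(\be),\la_1$, then the rhombus in Theorem~\ref{thm.main} has $Z(\be^*)$ tilings.
\end{lemma}
\begin{proof}
Glue the upper half of each diamond to the lower half of its NE neighbour, and shear the resulting pieces into squares. The banned adjacencies become the inequality for bumps. A common label $0$ yields tiles (1)--(4), and $+$ yields (7) and (9)--(11). A common label $i^+$ yields (8), and $fg$ yields (5). So we obtain exactly the tiles other than (6) and (12).

The rhombus becomes the parallelogram with vertices $(0,N)$, $(0,2N)$, $(N,N)$ and $(N,0)$. In a tiling counted by $Z(\be^*)$, the blue lines start above height $N$ and end below it, so by \eqref{eq.drop} they stay in this parallelogram. In the two remaining corners of the rectangle, the red lines are then forced to run vertically. They carry the top and bottom labels to the NE and SW sides of the rhombus.

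It remains to exclude tile (12), a point noted in \cite[Section 6]{M25}. Take a maximal horizontal run of these tiles, in which $g$ crosses $f_1,\ldots,f_r$ from left to right. The next tile on the right is (9) or (11), and has $g$ on its bottom. The next tile on the left is (10) or (11), and has $g$ on its top. So $f_1\cdots f_rg$ and $gf_1\cdots f_r$ both occur on horizontal grid lines. One of them contains an ascent, contradicting Lemma~\ref{lem.ascent}(b).
\end{proof}

\begin{example}\label{ex.puzzle}
For $\al=(0,0)$, $\la=\be=(1,0)$ and $k=1$, there is one tiling. The rhombus is dashed and the two contacts are shaded.
\begin{center}
\begin{tikzpicture}[scale=.6]
\fill[gray!25](0,3) rectangle (1,4); \fill[gray!25](1,2) rectangle (2,3);
\draw[gray](0,0) grid (3,6);
\draw[dashed](0,3)--(3,0); \draw[dashed](0,6)--(3,3);
\draw[bl](0,4.5)--(2,2.5)--(3,2.5); \draw[bl](0,3.5)--(3,.5);
\draw[rd](1.5,0)--(1.5,1.5)--(2.5,1.5)--(2.5,6);
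\node[left] at (0,4.5){\footnotesize$1$}; \node[left] at (0,3.5){\footnotesize$2$};
\node[right] at (3,2.5){\footnotesize$1$}; \node[right] at (3,.5){\footnotesize$2$};
\node[below] at (1.5,0){\footnotesize$+$}; \node[above] at (2.5,6){\footnotesize$+$};
\end{tikzpicture}
\end{center}
\end{example}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}
We fill both models column by column from the left, and each column from the top. At every stage, the \itc{frontier} is the labelled path of west and south steps, from the top right corner to the bottom left corner, that borders the unfilled region. The initial frontier follows the top and left sides, and the final one follows the right side and the bottom. Placing a tile replaces its top and left edges by its right and bottom edges.

Every frontier has $n$ blue edges, which we number in order along the path. Their colours form a permutation $w=(w_1,\ldots,w_n)$. A tile that is not a contact leaves $w$ unchanged. At a contact between blue edges $i$ and $i+1$, the number of ways to pass from $w$ to $w'$ is
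\begin{align*}
R_i(w,w')=[w'=w]\,[w_i<w_{i+1}]+[w'=ws_i]\,[\si(w_i)<\si(w_{i+1})].
\end{align*}
Here $s_i$ is the transposition of $i$ and $i+1$, and a bracket is $1$ or $0$ according to whether its statement holds.

An \itc{uncoloured tiling} is a tiling in which every colour is replaced by $\bu$, so that bumps and crossings are no longer distinguished. If its contacts have indices $i_1,\ldots,i_r$ in the order of placement, set $R_T=R_{i_1}\cdots R_{i_r}$. Then $R_T(w,w')$ is the number of colourings of $T$ with initial word $w$ and final word $w'$.

\begin{lemma}\label{lem.hecke}
The matrices $R_i$ satisfy the \itc{$0$-Hecke relations}: $R_i^2=R_i$, $R_iR_{i+1}R_i=R_{i+1}R_iR_{i+1}$, and $R_iR_j=R_jR_i$ for $|i-j|>1$.
\end{lemma}
\begin{proof}
The Iwahori--Hecke algebra of $S_n$ over $\mathbb{Q}(t)$ has generators $H_i$ satisfying the last two relations and $H_i^2=(1-t)H_i+t$. It has a basis $H_w$ in which $H_wH_i$ is $H_{ws_i}$ if $w_i<w_{i+1}$, and $(1-t)H_w+tH_{ws_i}$ otherwise \cite[Chapter 7]{H90}. Let $w_0=(n,\ldots,1)$ and put $e_w=t^{q(w)}H_{w_0w}$, where $q(w)$ counts the pairs $a<b$ with $w_a>w_b$ and $\si(w_a)>\si(w_b)$. Then
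\begin{align*}
e_wH_i=(1-t)[w_i<w_{i+1}]\,e_w+t^{[\si(w_i)>\si(w_{i+1})]}\,e_{ws_i}.
\end{align*}
These matrices have entries in $\Z[t]$, and at $t=0$ they are the $R_i$.
\end{proof}

Take new variables $X=(X_1,\ldots,X_n)$, and let $s_i$ exchange $X_i$ and $X_{i+1}$. The \itc{Demazure operators} \cite{D74}
\begin{align*}
\pi_iG=\frac{X_iG-X_{i+1}\,s_iG}{X_i-X_{i+1}}
\end{align*}
act on $\Z[x][X_1^{\pm1},\ldots,X_n^{\pm1}]$. They satisfy the $0$-Hecke relations, and $\pi_i$ commutes with multiplication by anything symmetric in $X_i$ and $X_{i+1}$. The relations reduce any product of the $\pi_i$ to the product $\pi_w$ along a reduced word of some permutation $w$. The same product of the $R_i$ reduces to $R_w$ with the same $w$. For an uncoloured tiling $T$, set $\pi_T=\pi_{i_1}\cdots\pi_{i_r}$.

Write $G|_v$ for the value of $G$ at $X=(x_{v_1},\ldots,x_{v_n})$, and write $G\equiv G'$ if $G|_v=G'|_v$ for all $v\in S_n$. Since
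\begin{equation}\label{eq.local}
(\pi_iG)|_v=\frac{x_{v_i}\,G|_v-x_{v_{i+1}}\,G|_{vs_i}}{x_{v_i}-x_{v_{i+1}}},
\end{equation}
the operators $\pi_i$ respect $\equiv$. Set
\begin{align*}
\Delta=\prod_{i+c\leq n}(1-x_c/X_i).
\end{align*}
The next lemma is the usual triangularity of double Grothendieck polynomials.

\begin{lemma}\label{lem.independent}
The elements $\pi_w\Delta$, for $w\in S_n$, are linearly independent over $\Z[x]$ modulo $\equiv$.
\end{lemma}
\begin{proof}
We have $\Delta|_v\neq0$ exactly when $v_i>n-i$ for all $i$, that is, when $v=w_0$. Apply \eqref{eq.local} along a reduced word of $w$. It shows that $\pi_w\Delta$ is nonzero at $w_0w^{-1}$, and vanishes at $w_0u^{-1}$ for every $u\neq w$ that is at least as long as $w$. So the matrix of values is triangular with nonzero diagonal.
\end{proof}

An uncoloured, unmarked side with $n$ blue edges \itc{encodes} $\nu$ if its $i$th blue edge from the top has $\nu_i$ zeros below it. Let $\T(\mu)$ be the set of uncoloured tilings of the atom model whose left side encodes $\mu$. Let $\Puz(\mu,\la)$ be the set of uncoloured tilings of the puzzle model, where $\mu$ is the decreasing rearrangement of $\al$ and the right side is any unmarked string. For such a tiling $P$, let $\nu(P)$ be the partition encoded by the right side.

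\begin{lemma}[The Sweep Lemma]\label{lem.sweep}
For partitions $\mu$ and $\la$, and $k\geq\mu_1,\la_1$, we have
\begin{align}
X^\mu&\equiv\sum_{T\in\T(\mu)}x^T\,\pi_T\Delta,\label{eq.atom}\\
X^\mu s_\la(X)&=\sum_{P\in\Puz(\mu,\la)}\pi_P\bigl(X^{\nu(P)}\bigr).\label{eq.puzzle}
\end{align}
\end{lemma}

We postpone the proof to Section~\ref{sec.sweep}.

\begin{example}
The tiling of Example~\ref{ex.puzzle} has $\pi_P=\pi_1^2=\pi_1$, and \eqref{eq.puzzle} reads $X_1+X_2=\pi_1X_1$. For $\mu=(1,0)$, the set $\T(\mu)$ has two elements, and \eqref{eq.atom} reads $X_1\equiv x_2\Delta+x_1\pi_1\Delta$, where $\Delta=1-x_1/X_1$ and $\pi_1\Delta=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\mu$ be the decreasing rearrangement of $\al$, and fix any $k\geq\mu_1,\la_1$. Since $s_\la(x)\equiv s_\la(X)$, the Sweep Lemma gives
\begin{align*}
s_\la(x)\sum_{T\in\T(\mu)}x^T\pi_T\Delta\;\equiv\;X^\mu s_\la(X)\;\equiv\sum_{P\in\Puz(\mu,\la)}\ \sum_{T\in\T(\nu(P))}x^T\pi_P\pi_T\Delta.
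\end{align*}
By Lemma~\ref{lem.independent}, each $\pi_w\Delta$ has the same coefficient on both sides. By Lemma~\ref{lem.hecke}, we may therefore replace the operators by matrices:
\begin{align*}
s_\la(x)\sum_{T\in\T(\mu)}x^TR_T=\sum_{P\in\Puz(\mu,\la)}R_P\sum_{T\in\T(\nu(P))}x^TR_T.
\end{align*}
Take the entry whose row lists the colours of $\al^*$ in reverse and whose column is $(\si^{-1}(n),\ldots,\si^{-1}(1))$. This restores the colours, and gives
\begin{align*}
s_\la(x)\A_\al^\si(x)=\sum_\omega Z(\omega)\A(\omega).
\end{align*}
Here $\omega$ runs over the strings of length $2N$ with each colour once and zeros elsewhere, and $\A(\omega)$ is the total weight of the atom model with left side $\omega$.

By Lemma~\ref{lem.ascent}(a), a discordant ascent in $\omega$ forces $Z(\omega)=0$, because $\al^*$ has no ascent. A concordant ascent forces $\A(\omega)=0$, because the right side of the atom model is empty. The strings without ascents are the strings $\be^*$. Hence $a_{\al\la}^\be(\si)=Z(\be^*)$ whenever $\be^*$ fits on the right side.

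If $\max(\be)\geq\mu_1,\la_1$, we take $k=\max(\be)$ and finish with Lemma~\ref{lem.rectangle}. Otherwise one of the boundary strings does not fit in the rhombus, and we must show that the coefficient is $0$. Apply $\pi_{w_0}$ to \eqref{eq.puzzle}. Since $\pi_{w_0}\pi_i=\pi_{w_0}$ and $\pi_{w_0}X^\nu=s_\nu(X)$, we get $s_\mu s_\la=\sum_Ps_{\nu(P)}$. A Schur polynomial $s_\nu$ occurs in $s_\mu s_\la$ only if $\nu$ contains both $\mu$ and $\la$ \cite[Section I.5]{Mac95}. So $Z(\be^*)=0$.
\end{proof}

\section{Proof of the Sweep Lemma~\ref{lem.sweep}}\label{sec.sweep}
All tilings in this section are uncoloured. We fix only the top and left sides and let the other two sides be arbitrary. We attach to each frontier $\Gamma$ a quantity $\Phi(\Gamma)$ that is conserved as tiles are placed. It will vanish on the unwanted final frontiers, modulo $\equiv$ in the case of the atom model.

Let $y$ be one more variable, and set
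\begin{align*}
p_j(y)=\prod_{i\leq j}(1-y/X_i)\qquad(0\leq j\leq n).
\end{align*}
The polynomial $p_j$ is symmetric in $X_i$ and $X_{i+1}$ unless $j=i$. The two identities we need are
\begin{equation}\label{eq.two}
p_{i-1}=p_i+X_i^{-1}y\,p_{i-1}\qquad\text{and}\qquad\pi_ip_i=p_{i-1},
\end{equation}
where the second holds because $\pi_i(1)=1$ and $\pi_i(X_i^{-1})=0$.

Let $d_i$ be the number of edges of $\Gamma$ after the $i$th blue edge that are labelled $0$ or $\bu^+$, and write $X^d=X_1^{d_1}\cdots X_n^{d_n}$. Call an edge \itc{active} if it is marked, or if it is horizontal and not labelled $+$. For an active edge, let $j$ be the number of blue edges strictly before it on $\Gamma$, and let $m$ be its distance from the left side of the rectangle.

In the atom model, the active edges are the $n$ horizontal ones. The one in column $c$ carries $p_j(x_c)$, and we set
\begin{align*}
\Phi(\Gamma)=X^d\prod_{\text{active edges}}p_j(x_c).
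\end{align*}
In the puzzle model, an active edge carries $y^mp_j(y)$. There are $n$ active edges on the initial frontier, and the table below shows that this number never changes. Let $f_1,\ldots,f_n$ be their polynomials, in order along $\Gamma$. Put $\rho_b=k-\la_{n+1-b}$ and $t_b=\rho_b+n-b$, so that $N>t_1>\cdots>t_n\geq0$ are the values of $m$ at which the bottom of the puzzle model is supposed to have its zeros. We set
\begin{align*}
\Phi(\Gamma)=X^d\det\Bigl(\text{coefficient of $y^{t_b}$ in the power series }f_a/p_n\Bigr)_{a,b=1}^n.
\end{align*}
In both models, $\Phi/X^d$ is multilinear in the polynomials on the active edges, with coefficients symmetric in $X$. In the puzzle model it is also alternating.

\begin{lemma}\label{lem.step}
Let $\Gamma$ be a frontier that is not final. Then
\begin{align*}
\Phi(\Gamma)=\sum_\tau x^\tau\,\pi_\tau\Phi(\Gamma_\tau),
\end{align*}
where $\tau$ runs over the tiles that can be placed next, $x^\tau$ is the weight of $\tau$, and $\Gamma_\tau$ is the new frontier. The operator $\pi_\tau$ is $\pi_i$ for a contact of index $i$, and the identity otherwise.
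\end{lemma}
\begin{proof}
Suppose that the next square is in column $c=m+1$, and that $i-1$ blue edges precede it on $\Gamma$. In the puzzle model, put $u=y^mp_{i-1}$ and $u'=y^mp_i$. In the atom model, put $y=x_c$, $u=p_{i-1}$ and $u'=p_i$. By \eqref{eq.two},
\begin{align*}
u=u'+X_i^{-1}yu\qquad\text{and}\qquad\pi_iu'=u.
\end{align*}
The table lists all nine possibilities for the top and left edges, with the polynomials on the active edges before and after the tile is placed.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc|cc|c|l}
case & top, left & before & right, bottom & after & change in $d_i$ & tile\\\hline
1 & $0,\ 0$ & $u$ & $0,\ 0$ & $u$ & & (1)\\
2 & $0,\ \bu$ & $u$ & $0,\ \bu$ & $u$ & & (2)\\
3 & $+,\ 0$ & none & $0,\ +$ & none & & (7)\\
4 & $+,\ \bu$ & none & $\bu,\ +$ & none & & (8)\\
5 & $+,\ \bu^+$ & $u$ & $0,\ \bu$ & $u$ & & (9)\\\hline
6 & $0,\ \bu^+$ & $u,\ u$ & & & & none\\\hline
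7 & $\bu,\ 0$ & $u$ & $\bu,\ 0$ & $u'$ & & (3)\\
  & & & $0,\ \bu$ & $u$ & $-1$ & (6), atom only\\
  & & & $\bu^+,\ +$ & $yu$ & $-1$ & (10), puzzle only\\\hline
8 & $\bu,\ \bu$ & $u$ & $\bu,\ \bu$ & $u'$ & & contact\\
9 & $\bu,\ \bu^+$ & $u,\ u'$ & $\bu^+,\ \bu$ & $yu,\ u'$ & $-1$ & contact
\end{tabular}
\end{center}
Each tile preserves the number of blue edges and the number of edges labelled $0$ or $\bu^+$. So the other polynomials and exponents do not change.

In cases 1--5, $\Phi$ is unchanged. In case 6, the determinant has two equal rows, so both sides are $0$. Case 7 is the identity $u=u'+X_i^{-1}yu$, where in the atom model the factor $y$ is the weight of tile (6).

In cases 8 and 9, the new frontier has $d_i=d_{i+1}$, and its only active edge with $j=i$ is the one carrying $u'$. Everything else in $\Phi(\Gamma_\tau)$ is thus symmetric in $X_i$ and $X_{i+1}$, so $\pi_i$ simply replaces $u'$ by $u$. This settles case 8. In case 9, we are left to compare the rows $(u,u')$ with the rows $(X_i^{-1}yu,u)$. Since $X_i^{-1}yu=u-u'$, they give the same determinant.
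\end{proof}

\begin{proof}[Proof of the Sweep Lemma~\ref{lem.sweep}]
Let $\Gamma_0$ be the initial frontier. Iterating Lemma~\ref{lem.step} gives
\begin{equation}\label{eq.sweep}
\Phi(\Gamma_0)=\sum_Tx^T\pi_T\Phi(\Gamma_T),
\end{equation}
where $T$ runs over the tilings with the given top and left sides, and $\Gamma_T$ is the final frontier of $T$. We evaluate both sides in each model.

In the atom model, $\Phi(\Gamma_0)=X^\mu$. On $\Gamma_T$, the bottom edge of column $c$ has $j=n-b_c$, where $b_c\leq c$ counts the blue bottom edges in the first $c$ columns. If the whole bottom is blue, then $T\in\T(\mu)$, every $d_i$ is $0$, and
\begin{align*}
\Phi(\Gamma_T)=\prod_cp_{n-c}(x_c)=\Delta.
\end{align*}
Otherwise $b_c<c$ for some $c$, and $\Phi(\Gamma_T)$ is a multiple of $\Delta\cdot(1-x_c/X_{n+1-c})$. The first factor vanishes at every $v\neq w_0$ and the second vanishes at $w_0$, so $\Phi(\Gamma_T)\equiv0$. This proves \eqref{eq.atom}.

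In the puzzle model, $\Gamma_0$ has $f_a=y^{n-a}$ and $d_i=\mu_i+N$. Write $X^{-1}=(X_1^{-1},\ldots,X_n^{-1})$ and $E=X_1\cdots X_n$. We have $1/p_n=\sum_rh_r(X^{-1})y^r$, where $h_r$ is the complete symmetric polynomial. The Jacobi--Trudi identity \cite[Section I.3]{Mac95} gives
\begin{align*}
\Phi(\Gamma_0)=E^NX^\mu\det\bigl(h_{\rho_b-b+a}(X^{-1})\bigr)=E^NX^\mu s_\rho(X^{-1})=E^nX^\mu s_\la(X).
\end{align*}
The last step uses $s_\rho(X^{-1})=E^{-k}s_\la(X)$, which is immediate from the bialternant formula.

Now consider $\Gamma_T$. By \eqref{eq.drop}, all of its blue edges are on the right side. If one of them is marked, it carries a multiple of $y^N$. This gives a zero row in the determinant, since every $t_b<N$. Otherwise the $n$ active edges are the zeros on the bottom, and they carry $y^{m_1}p_n,\ldots,y^{m_n}p_n$ with $m_1>\cdots>m_n$. The determinant is then $1$ if $m_a=t_a$ for all $a$, and $0$ if not. So the only surviving terms have $T\in\Puz(\mu,\la)$. For these, $d_i=\nu(T)_i+n$, so $\Phi(\Gamma_T)=E^nX^{\nu(T)}$. Cancelling the symmetric factor $E^n$ in \eqref{eq.sweep} proves \eqref{eq.puzzle}.
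\end{proof}

\end{document}
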